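\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{GM}{Theorem (Gao--Ma)}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title[Convex self-similar solutions in the hemisphere]
{An elementary proof that convex self-similar solutions in the hemisphere are slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao and Ma proved that the closed strictly convex solutions of
$F(\kappa)-\cF=\langle \sin r\,\partial_r,\nu\rangle$ in the hemisphere are slices, for a
class of curvature functions $F$ of degree $\beta\ge1$. We give a short proof whose only
analytic tools are the second derivative test and Gronwall's inequality. It needs no strong
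or tensor maximum principle, no derivatives of $F$ as a function of matrices, and no case
distinctions. It applies to all inverse concave speeds, even non-differentiable ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, fix a point $o$ of the unit sphere $\Sp^{n+1}\subset\R^{n+2}$, and let $r$ be
the spherical distance from $o$. The spheres $\{r=r_0\}$ are called \emph{slices}. A smooth
closed hypersurface $M$ is \emph{strictly convex} if its principal curvatures
$\kappa=(\kappa_1,\dots,\kappa_n)$ with respect to the outward unit normal $\nu$ lie in
$\Gamma_+=(0,\infty)^n$. We consider the equation
\begin{equation}\label{eq}
F(\kappa)-\cF=\langle \sin r\,\partial_r,\nu\rangle ,
\end{equation}
where $\cF$ is a constant. The main theorem of \cite{GM} is the following.

\begin{GM}
Let $\beta\ge1$ and $\cF\ge0$. Let $F$ be a smooth function on $\Gamma_+$ such that
\begin{enumerate}
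\item[(i)] $F>0$ and $\partial_iF>0$ for all $i$;
\item[(ii)] $F$ is symmetric and homogeneous of degree $\beta$;
\item[(iii)] $(\kappa_i\partial_iF-\kappa_j\partial_jF)/(\kappa_i-\kappa_j)\ge0$ for $i\ne j$;
\item[(iv)] $\sum_i\kappa_i^{-1}(\partial_i\log F)\,y_i^2
+\sum_{i,j}(\partial_i\partial_j\log F)\,y_iy_j\ge0$ for all $y\in\R^n$.
\end{enumerate}
Then every closed strictly convex solution of \eqref{eq} in the hemisphere centred at $o$
is a slice.
\end{GM}

We prove the following statement, which contains it (see \S\ref{sec:F}). Write
$\one=(1,\dots,1)$.

\begin{theorem}\label{main}
Let $\beta\ge1$ and $\cF\ge0$. Let $F:\Gamma_+\to(0,\infty)$ be symmetric, homogeneous of
degree $\beta$, and inverse concave in the sense that
\[
G(s)=\left(\frac{F(\one)}{F(1/s_1,\dots,1/s_n)}\right)^{1/\beta}
\]
is concave on $\Gamma_+$. If a smooth, closed, connected, strictly convex hypersurface
$M\subset\Sp^{n+1}$ satisfies \eqref{eq} and meets the hemisphere $\{r\le\pi/2\}$, then $M$
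is a slice.
\end{theorem}

Connectedness is also tacitly assumed in \cite{GM}. It is no restriction there, because only
one slice in the hemisphere satisfies $F(\one)\cot^\beta r=\cF+\sin r$.

\subsection*{Previous proofs}
Gao and Ma follow the two-step method of Choi--Daskalopoulos \cite{CD} and
Brendle--Choi--Daskalopoulos \cite{BCD}, as adapted by Gao--Li--Ma \cite{GLM}. They derive
elliptic systems for the second fundamental form $h$ and for $h^{-1}$. They then show that
the maximum points of
\[
W=F/\kappa_{\min}+(1-1/\beta)\cos r
\]
are umbilic, using a lemma of \cite{BCD} on multiple eigenvalues and the formula for the
Hessian of a function of eigenvalues. Finally they apply the strong maximum principle to a
second test function. This takes separate computations for $\beta>1$, for $\beta=1$ and
$n\ge3$, and for $\beta=1$ and $n=2$.

The best later result we know is due to Gao, Li and Wang \cite{GLW}. They treat all smooth,
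strictly increasing, inverse concave $F$; their hemisphere theorem is stated for $\cF=0$.
They give two proofs. The first is the two-step method with a new second test function. The
second, the simplest earlier proof known to us, applies a tensor maximum principle, in the
manner of Andrews \cite{A07} and McCoy \cite{Mc}, to a tensor whose largest eigenvalue is
$W$ up to a constant. Both rest on the elliptic system for $h^{-1}$, which contains the
Hessian of $F$ as a function of matrices. Integral proofs are known for particular speeds in
Euclidean space \cite{IM,LWZZ}, but they use the special structure of those speeds.

\subsection*{What is new}
We keep the function $W$ and replace the machinery around it by two elementary arguments.

\begin{enumerate}
\item At a maximum point of $W$ we bound $G$ by one \emph{linear} function of the diagonal
entries of $h^{-1}$, taken in a frame that turns at an explicit rate. The turning cancels
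the unfavourable gradient terms. No elliptic system is derived, $F$ is not differentiated,
and the multiplicity of $\kappa_{\min}$ plays no role (Proposition~\ref{point}).
\item A single umbilic maximum point of $W$ makes all of $M$ umbilic, by a \emph{first
order} inequality and Gronwall's lemma (Proposition~\ref{spread}). These few lines do the
work of the second test function and of the strong maximum principle.
\end{enumerate}

The complete proof is in Sections \ref{sec:prelim} and \ref{sec:proof}, and uses only
textbook facts. Unlike the theorems of \cite{GM,GLW}, Theorem~\ref{main} needs neither
smoothness nor strict monotonicity of $F$, so that $F=\kappa_{\max}^\beta$ is allowed, and
$M$ need not be contained in the hemisphere. Section~\ref{sec:more} shows that the same
computation gives the other two results of \cite{GM} and the Euclidean theorem of
\cite{GLW}.

The function $W$, and the plan of showing that its maximum points are umbilic, come from
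\cite{CD,BCD,GLM,GM}. Gaining a good term by turning an eigenvector is the idea behind
Andrews' tensor maximum principle \cite{A07}. Polar hypersurfaces are a standard tool for
flows and solitons in the sphere; see \cite{Ge,CS}.

\section{Preliminaries}\label{sec:prelim}

All sums are written out; there is no summation convention.

\subsection{The curvature function}\label{sec:F}
The function $G$ is positive, symmetric and homogeneous of degree one, and $G(\one)=1$.

We first check that the hypotheses of Gao and Ma make $G$ concave, as was observed in
\cite{GLW}. With $y_i=\kappa_iz_i$, condition (iv) says that
$\log F(e^{x_1},\dots,e^{x_n})$ is convex in $x$. Hence $\log G(e^{x_1},\dots,e^{x_n})$ is
concave. By (i), $G$ is increasing. So for $s,s'\in\Gamma_+$ and $0\le t\le1$ the
arithmetic--geometric mean inequality gives
\[
G\big((1-t)s+ts'\big)\ \ge\ G\big(s^{1-t}(s')^{t}\big)\ \ge\ G(s)^{1-t}G(s')^t ,
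\]
with powers and products taken componentwise. Thus $\{G\ge1\}$ is convex, and by homogeneity
$G$ is concave.

Concavity will be used only through the following standard fact.

\begin{lemma}\label{lin}
For each $\rho\in\Gamma_+$ there are $\mu_1,\dots,\mu_n\ge0$ with
$\sum_i\mu_i\rho_i=G(\rho)$ and $\sum_i\mu_i\ge1$, such that
\begin{equation}\label{support}
G(s)\le\sum_i\mu_iQ_{ii}
\end{equation}
for every positive definite symmetric matrix $Q$ with eigenvalues $s=(s_1,\dots,s_n)$.
Moreover,
\begin{equation}\label{means}
\min_i\rho_i\le G(\rho)\le\frac1n\sum_i\rho_i .
\end{equation}
\end{lemma}

\begin{proof}
By concavity there is $\mu\in\R^n$ with $G(s)\le G(\rho)+\mu\cdot(s-\rho)$ on $\Gamma_+$.
Taking $s=t\rho$ for all $t>0$ gives $\mu\cdot\rho=G(\rho)$. Hence $0<G(s)\le\mu\cdot s$ on
$\Gamma_+$. This gives $\mu_i\ge0$ and $\sum_i\mu_i\ge1$, and so $G(\rho)\ge\min_i\rho_i$.

By symmetry and concavity, $G$ does not decrease when a vector is replaced by a convex
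combination of its permutations. Averaging all permutations of $\rho$ completes the proof of
\eqref{means}. Finally, $Q_{ii}=\sum_jO_{ij}^2s_j$ for an orthogonal matrix $O$. By
Birkhoff's theorem the doubly stochastic matrix $(O_{ij}^2)$ is a convex combination of
permutation matrices. So $G(s)\le G(Q_{11},\dots,Q_{nn})\le\sum_i\mu_iQ_{ii}$.
\end{proof}

\subsection{The polar hypersurface}
Let $X:M\to\Sp^{n+1}$ be the position vector, and put
\[
c=\langle X,o\rangle=\cos r,\qquad u=-\langle\nu,o\rangle .
\]
Since $\sin r\,\partial_r=cX-o$, the right side of \eqref{eq} is $u$.

Let $B$ be the inverse of the shape operator of $M$, so that $dX=d\nu\circ B$. Its
eigenvalues are the principal radii $\rho_i=1/\kappa_i$, ordered so that
$\rho_1\ge\dots\ge\rho_n>0$. The map $\nu:M\to\Sp^{n+1}$ is an immersion with unit normal
$X$ and shape operator $B$. \emph{From now on $M$ carries the metric
$g=\langle d\nu,d\nu\rangle$ induced by this immersion}, and $\nabla$ is its connection.

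Put $b=g(B\,\cdot,\cdot)$. The Gauss formula $\nabla^2\nu=-g\,\nu-b\,X$ and the relation
$dX=d\nu\circ B$ give
\begin{equation}\label{structure}
\nabla^2u=c\,b-u\,g,\qquad \nabla c=-B\nabla u .
\end{equation}
By the Codazzi equation, $b_{ij,k}=\nabla_kb_{ij}$ is totally symmetric. So in an orthonormal
eigenbasis $e_1,\dots,e_n$ of $B$ at a point, the covariant derivatives of $u$ and $c$
satisfy
\begin{equation}\label{uc}
u_{ii}=c\rho_i-u,\qquad c_i=-\rho_iu_i,\qquad c_{ii}=-\rho_iu_{ii}-\sum_kb_{ii,k}u_k .
\end{equation}
By the Gauss equation, the plane $e_1\wedge e_i$ has sectional curvature $1+\rho_1\rho_i$.
The Codazzi equation and the Ricci identity therefore give
\begin{equation}\label{comm}
b_{11,ii}-b_{ii,11}=\nabla_i\nabla_1b_{1i}-\nabla_1\nabla_ib_{1i}
=(\rho_1-\rho_i)(1+\rho_1\rho_i).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Put
\[
a=1/\beta,\qquad \theta=1-a,\qquad v=u+\cF,\qquad \phi=G(\rho_1,\dots,\rho_n).
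\]
Equation \eqref{eq} says that $v=F(\kappa)>0$, that is,
\begin{equation}\label{phi}
\phi=F(\one)^a\,v^{-a}.
\end{equation}
In particular $\phi$ is smooth, and $\nabla\phi=-a\phi\,\nabla u/v$. Consider the continuous
function
\[
W=v\rho_1+\theta c,\qquad m=\max_MW .
\]
The next two propositions hold for every $\beta>0$, wherever $M$ lies in $\Sp^{n+1}$.

\begin{proposition}\label{point}
Let $W(p)=m$, and let $\mu_i$ be the weights of Lemma~\ref{lin} for $\rho(p)$. Then at $p$,
in an orthonormal eigenbasis of $B$,
\begin{equation}\label{key}
0\ \ge\ \sum_i\mu_i(\rho_1-\rho_i)P_i
+\frac av\Big[\,2(\phi-\mu_1\rho_1)\,u_1^2+\sum_{i\ge2}(2\mu_i\rho_i+\theta\phi)\,u_i^2\Big],
\end{equation}
where $P_i=\cF+\theta c\rho_i+v\rho_1\rho_i=\cF+m\rho_i$.
\end{proposition}

\begin{proof}
\emph{A turning frame.}
Let $x^1,\dots,x^n$ be the normal coordinates at $p$ defined by the eigenbasis $e_i$. Extend
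the $e_i$ by parallel transport along the geodesics from $p$. Let $A$ be the skew-symmetric
endomorphism whose matrix in this frame has the constant entries
\[
A_{1i}=-A_{i1}=\gamma_i:=\frac{u_i(p)}{v(p)}\qquad(i\ge2),
\]
and zeros elsewhere. Define an orthonormal frame and smooth functions near $p$ by
\[
E_i=\exp(x^1A)\,e_i,\qquad q_i=b(E_i,E_i).
\]
At $p$ we have $q_i=\rho_i$. Also $\partial_kq_i=b_{ii,k}$ at $p$, because $b(Ae_i,e_i)=0$
there.

Let $i\ge2$. On the $x^i$-axis $E_1=e_1$, so $\partial_i^2q_1=b_{11,ii}$ at $p$. On the
$x^1$-axis,
\[
E_i=e_i+x^1\gamma_ie_1+\tfrac12(x^1)^2A^2e_i+O(|x^1|^3),\qquad (A^2)_{ii}=-\gamma_i^2,
\]
so $\partial_1^2q_i=b_{ii,11}+4\gamma_ib_{1i,1}+2\gamma_i^2(\rho_1-\rho_i)$ at $p$. By
\eqref{comm} and the Codazzi equation,
\begin{equation}\label{swap}
\partial_i^2q_1=\partial_1^2q_i+(\rho_1-\rho_i)(1+\rho_1\rho_i)
-4\gamma_ib_{11,i}-2\gamma_i^2(\rho_1-\rho_i)\qquad(i\ge2).
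\end{equation}
Here and below, derivatives are evaluated at $p$.

\smallskip
\emph{A maximum.}
Since $q_1\le\rho_1$ with equality at $p$, the smooth function $vq_1+\theta c$ has a local
maximum at $p$. Put $d_i=\rho_1-\theta\rho_i$. By \eqref{uc}, the first and second derivative
tests along the $x^i$-axis give
\[
v\,b_{11,i}=-d_iu_i,\qquad
0\ge v\,\partial_i^2q_1-\frac{2d_iu_i^2}{v}+d_iu_{ii}-\theta\sum_kb_{ii,k}u_k .
\]
For $i\ge2$ insert \eqref{swap}. The coefficient of $u_i^2/v$ becomes
$4d_i-2(\rho_1-\rho_i)-2d_i=2a\rho_i$. For $i=1$ it is $-2d_1=-2a\rho_1$. So for every $i$,
\begin{equation}\label{each}
0\ge v\,\partial_1^2q_i+v(\rho_1-\rho_i)(1+\rho_1\rho_i)+d_iu_{ii}
-\theta\sum_kb_{ii,k}u_k\pm\frac{2a\rho_iu_i^2}{v},
\end{equation}
with the minus sign only for $i=1$.

\smallskip
\emph{A minimum.}
By \eqref{support} with $Q_{ij}=b(E_i,E_j)$, the smooth function $\sum_i\mu_iq_i-\phi$ is
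nonnegative. It vanishes at $p$. By \eqref{phi}, the derivative tests give
\begin{equation}\label{min}
\sum_i\mu_ib_{ii,k}=-\frac{a\phi u_k}{v},\qquad
v\sum_i\mu_i\,\partial_1^2q_i\ \ge\ -a\phi u_{11}+\frac{a(1+a)\phi u_1^2}{v}.
\end{equation}

Multiply \eqref{each} by $\mu_i\ge0$ and sum over $i$. Using \eqref{min} and
$\phi=\sum_i\mu_i\rho_i$, we obtain
\begin{align*}
0\ \ge\ &\sum_i\mu_i\Big[v(\rho_1-\rho_i)(1+\rho_1\rho_i)+d_iu_{ii}-a\rho_iu_{11}\Big]\\
&+\frac av\Big[(1+a)\phi u_1^2+\theta\phi|\nabla u|^2-2\mu_1\rho_1u_1^2
+2\sum_{i\ge2}\mu_i\rho_iu_i^2\Big].
\end{align*}
The second line is the last term of \eqref{key}, since $1+a+\theta=2$. In the first line,
\eqref{uc} gives
\[
d_iu_{ii}-a\rho_iu_{11}=c\rho_i(d_i-a\rho_1)-u(d_i-a\rho_i)
=(\rho_1-\rho_i)(\theta c\rho_i-u).
\]
As $v-u=\cF$, this proves \eqref{key}.
\end{proof}

\begin{proposition}\label{spread}
If $W$ attains its maximum at an umbilic point $p$, then $M$ is a slice.
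\end{proposition}

\begin{proof}
The function $V=v\phi+\theta c$ is smooth, and $V(p)=W(p)=m$. By \eqref{means},
\begin{equation}\label{gap}
m-V\ \ge\ W-V=v(\rho_1-\phi)\ \ge\ \frac vn(\rho_1-\rho_n)\ \ge\ 0 .
\end{equation}
By \eqref{phi} and \eqref{structure}, $\nabla V=\theta(\phi\,\mathrm{Id}-B)\nabla u$. Since
$\rho_n\le\phi\le\rho_1$, it follows that
\[
|\nabla V|\le|\theta|\,(\rho_1-\rho_n)\,|\nabla u|\le C\,(m-V),
\qquad C=n|\theta|\max_M\frac{|\nabla u|}{v}.
\]
Along any unit speed curve starting at $p$, the nonnegative function $e^{-Ct}(m-V)$ is
therefore nonincreasing, and it starts at $0$. As $M$ is connected, $V\equiv m$. Then
\eqref{gap} gives $b=\phi g$ on all of $M$.

For each $i$ choose $j\ne i$. The Codazzi equation gives $\phi_i=b_{jj,i}=b_{ij,j}=0$. So
$\phi$ is constant. Hence $u$ is constant by \eqref{phi}, and $c=\cos r$ is constant by
\eqref{structure}.
\end{proof}

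\begin{proof}[Proof of Theorem \ref{main}]
We have $\theta\ge0$, and $c\ge0$ somewhere on $M$. Hence $m>0$, and all $P_i>0$ at a maximum
point $p$ of $W$. Also $\phi-\mu_1\rho_1=\sum_{i\ge2}\mu_i\rho_i\ge0$. So every term on the
right of \eqref{key} is nonnegative, which forces $\mu_i\rho_i=\mu_i\rho_1$ for all $i$.
Summing gives $\phi=\rho_1\sum_i\mu_i\ge\rho_1$ at $p$. By \eqref{means} the point $p$ is
umbilic, and Proposition~\ref{spread} applies.
\end{proof}

\section{Further consequences}\label{sec:more}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection*{The whole sphere}
The position of $M$ was used only to get $m>0$. This is automatic if $\beta=1$. It is also
automatic if $\cF=0$, because at a minimum point of $u$ formula \eqref{uc} gives
$c\rho_i\ge u=F>0$. In these two cases Theorem~\ref{main} holds with no assumption on the
position of $M$.

\subsection*{Small powers of the Gauss curvature}
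Corollary 1.6 of \cite{GM} extends the theorem to $F=(\kappa_1\cdots\kappa_n)^\alpha$ with
$\frac1{n+2}\le\alpha<\frac1n$, by appeal to a separate argument from \cite{BCD,GLM}. It also
follows from \eqref{key}.

Here $G(\rho)=(\rho_1\cdots\rho_n)^{1/n}$, so $\mu_i\rho_i=\phi/n$. Moreover $\phi=v^{-a}$ and
$-1\le-2/n\le\theta<0$. Thus the bracket in \eqref{key} is still nonnegative. Suppose that
the maximum point $p$ is not umbilic. If $v(p)\le1$, then
$v\rho_1>v\phi=v^\theta\ge1\ge|\theta c|$, so all $P_i>0$. If $v(p)>1$, then
$u^2+c^2\le|o|^2=1$ gives
\[
P_i=v(1+\rho_1\rho_i)-u+\theta c\rho_i>1+\rho_i^2-\sqrt{1+\rho_i^2}>0 .
\]
In both cases \eqref{key} fails, since $\mu_n(\rho_1-\rho_n)>0$. So $p$ is umbilic, and $M$ is
a slice by Proposition~\ref{spread}.

\subsection*{Euclidean and hyperbolic space}
In the space form of curvature $\epsilon=0$ or $-1$, replace $\sin r$ in \eqref{eq} by
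$\lambda=r$ or $\sinh r$. Put $u=\langle\lambda\partial_r,\nu\rangle$ and $c=\lambda'(r)$,
and let $\Phi=r^2/2$ or $\cosh r$, respectively. Define $g$, $B$ and $b$ as before. Then $b$
is a Codazzi tensor, the planes $e_1\wedge e_i$ have curvature $1+\epsilon\rho_1\rho_i$, and
\[
\nabla^2u=c\,b-u\,g,\qquad \nabla\Phi=B\nabla u .
\]
For $\epsilon=0$ these are the usual identities for the support function. For $\epsilon=-1$
they follow in the hyperboloid model from $c=-\langle X,o\rangle$, $u=-\langle\nu,o\rangle$
and $\nabla^2\nu=-g\,\nu+b\,X$.

Replace $\theta c$ by $-\theta\Phi$ in the three functions $W$, $V$ and $vq_1+\theta c$, and
replace $1+\rho_1\rho_i$ by $1+\epsilon\rho_1\rho_i$. The proofs of Propositions \ref{point}
and \ref{spread} are otherwise unchanged, and now
\[
P_i=\cF+\theta c\rho_i+\epsilon v\rho_1\rho_i .
\]
In $\R^{n+1}$ this is positive if $\beta>1$ and $\cF\ge0$. So $M$ is a sphere centred at the
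origin, which is the Euclidean theorem of \cite{GLW}. In $\mathbb H^3$ with
$F=\kappa_1\kappa_2$, only $P_2$ enters \eqref{key}, and $P_2=\cF-1+c\rho_2/2$ is positive if
$\cF\ge1$. So $M$ is a slice, which is Theorem 1.8 of \cite{GM}.

\end{document}
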